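\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\bbr{{\mathbb R}}
\def\bbc{{\mathbb C}}
\def\Q{{\cal Q}}
\def\Ao{\mathring A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remn}{Remark}
\newenvironment{pf}{\noindent{\it Proof}\rm.}{\hfill q.e.d.\medskip}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large COMMUTATORS, CURVATURE, AND SHARP BOUNDS ON ALL\\[.3em]
EIGENVALUE GAPS FOR AN ARBITRARY MASS DENSITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
{\narrower\small
Commutators with Clifford matrices are applied to the eigenvalue problem
$$(-\Delta+V)u=\lambda\rho u$$
on a compact manifold $M$ of dimension $d\ge3$, immersed in $\bbr^\nu$ with any
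codimension, under Dirichlet conditions if there is a boundary. It is shown that
curvature limits every gap in the spectrum, whatever the density $\rho\ge0$ may be.
If $A$ is the second fundamental form and $V\ge g|A|^2$ with $g>0$, then for every $k$,
$$\frac{\lambda_{k+1}}{\lambda_k}\le\max\left(1+\frac1g,\ \frac{d+2}{d-2}\right)$$
(Theorem~\ref{main}). The constant is optimal for each $d$, $g$ and $k$, and the
connected cases of equality are determined. For $g\ge(d-2)/4$ the supremum of the
ratio over all densities is exactly $(d+2)/(d-2)$, on every submanifold and at every
index. When $V$ controls only the mean curvature, the same bound is proved for the
first gap, and an explicit larger one, still independent of $\rho$, for all the others.
\par}

\section{Introduction}

A Schr\"odinger operator $H=-\Delta+V$ on a submanifold of Euclidean space cannot
have large gaps in its spectrum unless the submanifold is strongly curved.
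Harrell \cite{Har07} made this precise with commutators and the sum rules of
\cite{HaSt97}; see also \cite{EHI09}. If $h$ is the length of the trace of the second
fundamental form and $V\ge gh^2/d$, those sum rules give
\begin{equation}\label{har}
\frac{\lambda_{k+1}}{\lambda_k}\le\max\left(1+\frac1g,\ 1+\frac4d\right),
\qquad k=1,2,\dots
\end{equation}
(The parameter $g$ used here is $d$ times that of \cite{Har07}.) For $g\le d/4$ the
sphere gives equality at $k=1$. On flat domains \eqref{har} reduces to the ratio
bound of Payne, P\'olya and Weinberger \cite{PPW56}.

This article concerns the problem with a mass density,
\begin{equation}\label{evp}
Hu=\lambda\rho u .
\end{equation}
Its eigenvalues are the squared frequencies of an inhomogeneous membrane. They are
also the values of the coupling constant at which $H-\lambda\rho$ acquires successive
bound states. The usual commutator argument applied to \eqref{evp} loses a factor
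$\sup\rho/\inf\rho$ in the gap. It will be shown that for $d\ge3$ no information about
$\rho$ is needed at all. The sharp statement involves the function
\begin{equation}\label{K}
K:=\frac{h^2}{d}+\frac{p}{2(d-1)}\,|\Ao|^2,\qquad p:=\min(d,\nu-d),
\end{equation}
where $\Ao$ is the trace-free part of $A$. Since $|A|^2=h^2/d+|\Ao|^2$, always
$K\le|A|^2$. On a hypersurface with principal curvatures $\kappa_j$,
$$K=\frac1d\Big(\sum_j\kappa_j\Big)^2+\frac1{2d(d-1)}\sum_{i<j}(\kappa_i-\kappa_j)^2 .$$
The main result is that $V\ge gK$ implies
\begin{equation}\label{goal}
\frac{\lambda_{k+1}}{\lambda_k}\le\max\left(1+\frac1g,\ 1+\frac4{d-2}\right)
\qquad\mbox{for all }k\mbox{ and all }\rho ,
\end{equation}
and that this constant cannot be lowered for any $d$, $g$ or $k$.

For $k=1$ the relevant technique is classical. The coordinate functions are replaced
by their images under a M\"obius transformation, chosen by Hersch's center-of-mass
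argument \cite{Her70,LiYa82}. El Soufi and Ilias \cite{ElIl00} used this for
Schr\"odinger operators on submanifolds, and on the round sphere the same calculation
underlies the proof of the sharp Sobolev inequality by Frank and Lieb \cite{FrLi12}.
The difficulty with higher gaps is that the number of orthogonality conditions grows
with $k$, while the number of parameters does not.

That difficulty is familiar from the Payne--P\'olya--Weinberger conjecture, according
to which the best constant for flat domains with $\rho=1$ is the first ratio of the
ball. Ashbaugh and Benguria proved it for $k=1$ \cite{AsBe92} and then for $k\le3$,
and Song and Zhang \cite{SoZh26} proved it for $k=4$. Huang, Song, Zhou and Zou
\cite{HSZZ26} settled all $k$ in the plane, by a winding-number argument for a complex
determinant. Lemma~\ref{top} below is a higher-dimensional counterpart of that
argument, with Clifford matrices in place of complex numbers. The topological
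obstruction behind it is standard \cite{ABS64,Lor15}, and unitary multipliers of
nonzero degree were used by Vafa and Witten \cite{VaWi84} to bound gaps of Dirac
operators. The price of using matrices is a first-order term in the double
commutator. It will be controlled with the Lichnerowicz formula for the Dirac
operator of a submanifold (cf.\ \cite{Bar98}), which is where $\Ao$ enters.

Two questions are not answered here. The classical conjecture for $\rho=1$ and
$d\ge3$ is not proved. Nor is it decided whether the term with $\Ao$ can be removed
from \eqref{K}, for $k\ge2$, without changing the constant in \eqref{goal}.

Section~2 contains the bounds that depend only on the mean curvature. Section~3
proves \eqref{goal}, and Section~4 treats optimality and equality.

\section*{Notation}
\begin{itemize}
\item[] $M$ is a compact smooth Riemannian manifold of dimension $d\ge3$, possibly
disconnected and possibly with smooth boundary. Except in this section,
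Proposition~\ref{crude}, and Corollaries~\ref{confvol} and~\ref{exact}~c), it is
isometrically immersed in $\bbr^\nu$, $\nu\ge d+1$. Then ${\bf h}:=\tr A$,
$h:=|{\bf h}|$, and $\Ao_{ij}:=A_{ij}-\delta_{ij}{\bf h}/d$ in an orthonormal frame.
\item[] $V$ and $\rho$ are bounded, real and measurable, with $\rho\ge0$ and
$\int\rho>0$. The form
$$\Q(u):=\int_M\left(|\nabla u|^2+V|u|^2\right),\qquad u\in H_0^1(M),$$
is assumed positive definite, and is then equivalent to the square of the $H^1$ norm.
Positivity is automatic when $V\ge gh^2/d$ with $g>0$, since $h$ cannot vanish
identically on a closed component. Forms act componentwise on vector-valued functions.
\item[] $0<\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of \eqref{evp}, with real
eigenfunctions normalized by $\int\rho u_iu_j=\delta_{ij}$. By the variational principle,
\begin{equation}\label{var}
\Q(\varphi)\ge\lambda_{k+1}\int_M\rho|\varphi|^2\qquad\mbox{whenever}\quad
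\int_M\rho u_j\varphi=0,\quad j=1,\dots,k .
\end{equation}
\item[] For even $n$, $\gamma_0,\dots,\gamma_n$ are Hermitian matrices of size
$r=2^{n/2}$ such that $\gamma_\alpha\gamma_\beta+\gamma_\beta\gamma_\alpha=2\delta_{\alpha\beta}$
and $\gamma_0\gamma_1\cdots\gamma_n$ is a nonzero scalar. The usual tensor products of
Pauli matrices have these properties. For $v\in\bbr^{n+1}$,
$\gamma(v):=\sum v_\alpha\gamma_\alpha$. Thus $\gamma(v)^2=|v|^2$, and $\gamma(v)$
anticommutes with $\gamma(v')$ when $v\perp v'$. The Hermitian product on $\bbc^r$ is
written $\langle\cdot,\cdot\rangle$.
\end{itemize}

Let $n$ be even and let $\Phi_0:M\to S^n$ be a smooth immersion. For
$a\in\bbr^{n+1}$ with $|a|<1$, the M\"obius transformation
$$\Psi_a(y):=a+(1-|a|^2)\,\frac{y+a}{|y+a|^2}$$
maps $S^n$ to itself. Put
$$\Phi_a:=\Psi_a\circ\Phi_0,\qquad T_a:=\gamma(\Phi_a).$$
The matrix function $T_a$ is Hermitian and unitary, and commutes with $V$ and $\rho$.
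Hence $\frac12[T_a,[H,T_a]]=T_aHT_a-H$, whose quadratic form is
\begin{equation}\label{C}
C_a(u):=\int_M\left(|\nabla(T_au)|^2-|\nabla u|^2\right),\qquad u\in H^1_0(M;\bbc^r).
\end{equation}
By the product rule,
\begin{equation}\label{C2}
C_a(u)=\int_M\Big(|\nabla\Phi_a|^2|u|^2
+2\re\sum_{i=1}^d\big\langle T_a\gamma(\nabla_i\Phi_a)u,\nabla_iu\big\rangle\Big).
\end{equation}
Each eigenvalue gap is bounded by one of these double commutators.

\begin{lemma}\label{top}
For every $k\ge1$ there are a point $a$ with $|a|<1$ and a function
$u=\sum_{j=1}^ku_js_j$, with $s_j\in\bbc^r$ and $\sum|s_j|^2=1$, such that
\begin{equation}\label{gap}
\lambda_{k+1}\le\Q(u)+C_a(u),\qquad \Q(u)\le\lambda_k .
\end{equation}
\end{lemma}

\begin{pf}
Let $Y(a)$ be the Hermitian matrix on $\bbc^k\otimes\bbc^r$ with blocks
$$Y_{ij}(a)=\int_M\rho\,u_iu_j\,T_a,\qquad 1\le i,j\le k .$$
Suppose that $Y(a)$ annihilates a unit vector $(s_1,\dots,s_k)$, and let
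$u=\sum u_js_j$. Then $T_au$ satisfies the conditions in \eqref{var}, and
$\int\rho|T_au|^2=1$. Therefore $\lambda_{k+1}\le\Q(T_au)=\Q(u)+C_a(u)$, while
$\Q(u)=\sum\lambda_j|s_j|^2\le\lambda_k$. It remains to show that $Y(a)$ is singular
for some $a$.

Assume the contrary. If $a\to a_0\in S^n$, then $\Psi_a(y)\to a_0$ for each
$y\ne-a_0$, and the set $\Phi_0^{-1}(-a_0)$ is finite. By dominated convergence, the
definition
$$Y(a):=I_k\otimes\gamma(a),\qquad|a|\ge1,$$
extends $Y$ to a continuous, invertible Hermitian matrix function on $\bbr^{n+1}$.
Convolve it with an even mollifier of small support. The result, still called $Y$, is
smooth and invertible on $\{|a|\le2\}$, and is unchanged near $\{|a|=2\}$, where it is
linear.

Set $F=Y(Y^2)^{-1/2}$ and consider the $n$-form $\omega=\tr\big(F(dF)^n\big)$. Since
$F^2=1$, the matrix $F$ anticommutes with $dF$. As $n+1$ is odd,
$$d\omega=\tr\big(F^2(dF)^{n+1}\big)=-\tr\big(F(dF)^{n+1}F\big)=-d\omega .$$
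Thus $\omega$ is closed, and its integral over $\{|a|=2\}$ is zero. On that sphere,
however, $F$ agrees with the linear function $F_0(a)=\frac12I_k\otimes\gamma(a)$.
Stokes's theorem applied to $F_0$ gives
$$\int_{|a|=2}\omega=\int_{|a|\le2}\tr\,(dF_0)^{n+1}
=\frac{k\,(n+1)!}{2^{n+1}}\,\tr(\gamma_0\cdots\gamma_n)\int_{|a|\le2}da\ne0,$$
a contradiction.
\end{pf}

\section{Bounds on all gaps in terms of the mean curvature}

Now let $M$ be immersed in $\bbr^\nu$. Choose an even $n\ge\nu$, and let $\Phi_0$ be
the immersion into $\bbr^\nu\subset\bbr^n$ followed by inverse stereographic
projection onto $S^n$. Define
\begin{equation}\label{LU}
{\cal L}(u):=\int_M\left(\frac4{d-2}|\nabla u|^2+\frac{h^2}d|u|^2\right),\qquad
{\cal U}(u):=\int_M|\Ao|^2|u|^2 .
\end{equation}

Fix $a$. The map $\Phi_a$ is the given immersion followed by a M\"obius transformation
of $\bbr^{n+1}$. It therefore induces on $M$ a metric equal to $e^{2\phi}$ times the
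original one, for a smooth function $\phi$. Write $\widetilde M$ for $M$ with the new
metric, regarded as immersed in $\bbr^{n+1}$ by $\Phi_a$. Because $\widetilde M$ lies
in the unit sphere, its mean curvature vector has the form
\begin{equation}\label{m}
-d\,\Phi_a+{\bf m},\qquad {\bf m}\perp\Phi_a .
\end{equation}
In an integral over $\widetilde M$, all geometric quantities are those of $\widetilde M$.

\begin{prop}\label{conf}
Let $u\in H_0^1$ be scalar or vector-valued, and put $w=e^{-(d-2)\phi/2}u$. Then
\begin{equation}\label{inv}
{\cal L}(u)=\int_{\widetilde M}\left(\frac4{d-2}|\nabla w|^2
+\Big(d+\frac{|{\bf m}|^2}d\Big)|w|^2\right),\qquad
{\cal U}(u)=\int_{\widetilde M}|\Ao|^2|w|^2 .
\end{equation}
In particular,
\begin{equation}\label{hardy}
\int_M|\nabla\Phi_a|^2|u|^2\le{\cal L}(u).
\end{equation}
Moreover, for each tangent vector $v$ of $\widetilde M$, the linear map
$\Ao(\cdot,v)$ has rank at most $p$.
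\end{prop}

\begin{pf}
Two standard facts are used. First, a conformal change of the ambient metric alters
the vector-valued second fundamental form only by the metric times a normal vector.
The tensor $\Ao$ is consequently carried along by the differential of a M\"obius
transformation \cite{Che74}. This preserves the rank of $\Ao(\cdot,v)$, which is at
most $\min(d,\nu-d)$ on $M$, and multiplies $|\Ao|^2$ by $e^{-2\phi}$. The formula for
${\cal U}$ and the last assertion follow.

Second, the Yamabe form
$${\cal Y}(u)=\int\Big(|\nabla u|^2+\frac{d-2}{4(d-1)}R\,|u|^2\Big),$$
where $R$ is the scalar curvature, takes the same value on $(M,u)$ as on
$(\widetilde M,w)$ \cite{LePa87}. The Gauss equation
$R=h^2-|A|^2=\frac{d-1}dh^2-|\Ao|^2$ shows that
$${\cal L}=\frac4{d-2}\,{\cal Y}+\frac1{d-1}\,{\cal U}$$
for any immersion into Euclidean space. Hence ${\cal L}$ is invariant as well, and
\eqref{m} gives the first formula in \eqref{inv}. Finally,
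$|\nabla\Phi_a|^2=d\,e^{2\phi}$, so the left side of \eqref{hardy} equals
$d\int_{\widetilde M}|w|^2$.
\end{pf}

Inequality \eqref{hardy} disposes of the first term in \eqref{C2}. The simplest
treatment of the second term uses no geometry.

\begin{prop}\label{crude}
In the setting of {\rm Lemma~\ref{top}}, suppose that
\begin{equation}\label{tau}
\int_M|\nabla\Phi_a|^2f^2\le\tau\,\Q(f)
\end{equation}
for all $|a|<1$ and all real $f\in H^1_0(M)$. Then $\lambda_2\le(1+\tau)\lambda_1$, and
for every $k$,
\begin{equation}\label{crudeb}
\frac{\lambda_{k+1}}{\lambda_k}\le1+\frac\tau2+\sqrt{\frac{\tau^2}4+\tau}\le2+\tau .
\end{equation}
\end{prop}

\begin{pf}
Take $a$ and $u$ from Lemma~\ref{top}, and put
$$\alpha=\Q(|u|),\qquad\beta=\int_M\big(|\nabla u|^2-|\nabla|u||^2\big),$$
so that $\alpha,\beta\ge0$ and $\alpha+\beta=\Q(u)$. Since
$\nabla_i\Phi_a\perp\Phi_a$, the matrix $T_a\gamma(\nabla_i\Phi_a)$ is anti-Hermitian.
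The vector $T_a\gamma(\nabla_i\Phi_a)u$ is therefore orthogonal to $u$ with respect to
$\re\langle\cdot,\cdot\rangle$, and its length is $|\nabla_i\Phi_a||u|$. Where
$u\neq0$, the part of $\nabla u$ orthogonal to $u$ has squared length
$|\nabla u|^2-|\nabla|u||^2$. By \eqref{C2}, the Cauchy--Schwarz inequality and
\eqref{tau},
$$C_a(u)\le\tau\alpha+2\sqrt{\tau\alpha\beta}.$$
The right side is a quadratic form in $(\sqrt\alpha,\sqrt\beta)$ with largest
eigenvalue $\frac\tau2+(\frac{\tau^2}4+\tau)^{1/2}$, and \eqref{crudeb} follows from
\eqref{gap}. If $k=1$, then $u$ is a real function times a constant vector, and
$\beta=0$.
\end{pf}

\begin{thm}\label{mean}
Let $V\ge gh^2/d$ with $g>0$, and set
\begin{equation}\label{taug}
\tau:=\max\left(\frac1g,\ \frac4{d-2}\right).
\end{equation}
Then, for every density, $\lambda_2\le(1+\tau)\lambda_1$ and \eqref{crudeb} holds for
all $k$. In particular, if $g\ge(d-2)/4$,
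$$\frac{\lambda_2}{\lambda_1}\le\frac{d+2}{d-2},\qquad
\frac{\lambda_{k+1}}{\lambda_k}\le\frac{\sqrt{d-1}+1}{\sqrt{d-1}-1}.$$
\end{thm}

\begin{pf}
The hypothesis gives ${\cal L}\le\tau\Q$, so \eqref{hardy} implies \eqref{tau}.
\end{pf}

Proposition~\ref{crude} also has an intrinsic consequence. For a closed Riemannian
manifold, let $V_c$ be the conformal volume of Li and Yau \cite{LiYa82}, taken here as
the infimum, over even $n$ and conformal immersions $\Phi_0:M\to S^n$, of
$\sup_a{\rm Vol}(\widetilde M)$. Let $Y_M$ be the infimum of
${\cal Y}(f)/\|f\|_{2d/(d-2)}^2$.

\begin{cor}\label{confvol}
If $M$ is closed and $Y_M>0$, the eigenvalues of the conformal Laplacian of every
metric in the conformal class of $M$ satisfy, for all $k$,
$$\frac{\lambda_{k+1}}{\lambda_k}\le2+\frac{d\,V_c^{2/d}}{Y_M}.$$
\end{cor}

\begin{pf}
By H\"older's inequality,
$\int|\nabla\Phi_a|^2f^2\le d\,{\rm Vol}(\widetilde M)^{2/d}\|f\|^2_{2d/(d-2)}$.
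Apply Proposition~\ref{crude} with $\Q={\cal Y}$ and take the infimum over $\Phi_0$.
Both $V_c$ and $Y_M$ depend only on the conformal class.
\end{pf}

\section{Sharp bounds on all gaps}

The loss in Proposition~\ref{crude} comes from a term that is linear in the gradient.
On a submanifold of the sphere, that term can be rewritten as one that is quadratic in
the gradient, up to errors that vanish on great spheres.

Fix $a$, write $T=T_a$, and work on $\widetilde M$. Let ${\bf t}_1,\dots,{\bf t}_d$ be
a local orthonormal tangent frame, viewed in $\bbr^{n+1}$, so that
$\nabla_i\Phi_a={\bf t}_i$. Define
$$c_i:=\gamma({\bf t}_i),\qquad Dw:=\sum_ic_i\nabla_iw,\qquad
\Omega_j:=\sum_i\gamma(\Ao_{ij})\,c_i ,$$
and
$$J(w):=\re\int_{\widetilde M}\sum_i\langle Tc_iw,\nabla_iw\rangle
=-\re\int_{\widetilde M}\langle Tw,Dw\rangle .$$
The two expressions for $J$ agree because $T$ and $c_i$ are Hermitian and anticommute.

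\begin{lemma}\label{lich}
For $w\in H^1_0(\widetilde M;\bbc^r)$,
\begin{equation}\label{weitz}
(d-1)J(w)=\re\int_{\widetilde M}\Big(|\nabla w|^2-|Dw|^2
-\frac{d-1}d\langle\gamma({\bf m})w,Dw\rangle
+\sum_j\langle w,\Omega_j\nabla_jw\rangle\Big).
\end{equation}
\end{lemma}

\begin{pf}
Both sides are continuous on $H^1_0$, so $w$ may be taken smooth and compactly
supported in the interior. The matrix-valued tensor
$\sigma_{ij}=c_ic_j-\delta_{ij}$ is antisymmetric in $i,j$, and
$$|Dw|^2-|\nabla w|^2=\sum_{i,j}\langle\nabla_iw,\sigma_{ij}\nabla_jw\rangle .$$
Integrate by parts. The Hessian of $w$ is symmetric and contributes nothing, so
\begin{equation}\label{ibp}
\int_{\widetilde M}\big(|Dw|^2-|\nabla w|^2\big)
=-\int_{\widetilde M}\sum_{i,j}\langle w,(\nabla_i\sigma_{ij})\nabla_jw\rangle .
\end{equation}
By the definition of the second fundamental form, the covariant derivative of $c_j$ is
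$\nabla_ic_j=\gamma(A_{ij})$. This matrix anticommutes with every $c_l$, since
$A_{ij}$ is normal. With ${\bf h}$ denoting the vector \eqref{m}, it follows that
\begin{align*}
\sum_i\nabla_i\sigma_{ij}&=\gamma({\bf h})c_j-\sum_i\gamma(A_{ij})c_i
=\frac{d-1}d\gamma({\bf h})c_j-\Omega_j\\
&=-(d-1)Tc_j+\frac{d-1}d\gamma({\bf m})c_j-\Omega_j .
\end{align*}
Substituting in \eqref{ibp} and taking real parts yields
$$\int_{\widetilde M}\big(|Dw|^2-|\nabla w|^2\big)=-(d-1)J(w)
+\re\int_{\widetilde M}\Big(-\frac{d-1}d\langle\gamma({\bf m})w,Dw\rangle
+\sum_j\langle w,\Omega_j\nabla_jw\rangle\Big),$$
which is \eqref{weitz}.
\end{pf}

The next inequality is the counterpart, for the multipliers $T_a$, of the expression
$\int(\frac4d|\nabla u_1|^2+\frac{h^2}du_1^2)$ that bounds the fundamental gap in
\cite{Har07}. Its right side does not depend on $a$.

\begin{prop}\label{key}
For all $|a|<1$ and all $u\in H^1_0(M;\bbc^r)$,
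\begin{equation}\label{keyeq}
C_a(u)\le\int_M\left(\frac4{d-2}|\nabla u|^2+K|u|^2\right).
\end{equation}
If equality holds, then $w=e^{-(d-2)\phi/2}u$ is locally constant,
$|{\bf m}|\,w=0$, and ${\cal U}(u)=0$.
\end{prop}

\begin{pf}
Since $|Tu|=|u|$, definition \eqref{C} reads
$C_a(u)=\frac{d-2}4\big({\cal L}(Tu)-{\cal L}(u)\big)$. Apply \eqref{inv} to $u$ and to
$Tu$, and then the product rule on $\widetilde M$:
\begin{equation}\label{CJ}
C_a(u)=\int_{\widetilde M}\big(|\nabla(Tw)|^2-|\nabla w|^2\big)
=d\int_{\widetilde M}|w|^2+2J(w).
\end{equation}

The terms in \eqref{weitz} will be estimated pointwise. Completing a square gives
$$-|Dw|^2-\frac{d-1}d\re\langle\gamma({\bf m})w,Dw\rangle
\le\frac{(d-1)^2}{4d^2}|{\bf m}|^2|w|^2 .$$
By Proposition~\ref{conf}, the map $\Ao(\cdot,{\bf t}_j)$ has at most $p$ nonzero
singular values $\xi_l$. Its singular value decomposition shows that
$\Omega_j=\sum_l\xi_l\gamma({\bf n}_l)\gamma({\bf v}_l)$, with unit vectors
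${\bf n}_l$ and ${\bf v}_l$. Each of these products is unitary, so the operator norm
satisfies
$$\|\Omega_j\|^2\le\Big(\sum_l\xi_l\Big)^2\le p\sum_l\xi_l^2=p\sum_i|\Ao_{ij}|^2 .$$
Consequently,
$$\Big|\sum_j\langle w,\Omega_j\nabla_jw\rangle\Big|\le\sqrt p\,|\Ao||w||\nabla w|
\le|\nabla w|^2+\frac p4|\Ao|^2|w|^2 .$$
With these two estimates, Lemma~\ref{lich} implies
$$2J(w)\le\int_{\widetilde M}\Big(\frac4{d-1}|\nabla w|^2
+\frac{d-1}{2d^2}|{\bf m}|^2|w|^2\Big)+\frac p{2(d-1)}\,{\cal U}(u).$$
Insert this in \eqref{CJ} and compare with \eqref{inv}. The result is
\begin{equation}\label{rem}
C_a(u)\le{\cal L}(u)+\frac p{2(d-1)}\,{\cal U}(u)
-\int_{\widetilde M}\Big(\frac{4\,|\nabla w|^2}{(d-1)(d-2)}
+\frac{d+1}{2d^2}|{\bf m}|^2|w|^2\Big).
\end{equation}
The first two terms on the right add up to the right side of \eqref{keyeq}, which is
thereby proved.

If equality holds in \eqref{keyeq}, then $\nabla w=0$ and $|{\bf m}|\,w=0$ by
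\eqref{rem}. In that case $J(w)=0$, so $C_a(u)={\cal L}(u)$ by \eqref{CJ} and
\eqref{inv}. Hence ${\cal U}(u)=0$.
\end{pf}

\begin{thm}\label{main}
Let $M$ be a compact manifold of dimension $d\ge3$ immersed in $\bbr^\nu$, and suppose
that $V\ge gK$ with $g>0$. This holds in particular if $V\ge g|A|^2$. Then for every
density $\rho$ and every $k\ge1$,
\begin{equation}\label{maineq}
\frac{\lambda_{k+1}}{\lambda_k}\le\max\left(1+\frac1g,\ \frac{d+2}{d-2}\right).
\end{equation}
\end{thm}

\begin{remn}
\rm The restriction $d\ge3$ is necessary. On the flat unit disk with $V=0$, let $\rho$
be the indicator function of a concentric disk of radius $\varepsilon$. A logarithmic
trial function gives $\lambda_1\le2\varepsilon^{-2}/\log(1/\varepsilon)$, whereas the
Poincar\'e inequality on the small disk gives $\lambda_2\ge c\,\varepsilon^{-2}$.
\end{remn}

\begin{pf}
Take $a$ and $u$ from Lemma~\ref{top}, and let $\tau$ be as in \eqref{taug}. By
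\eqref{gap} and Proposition~\ref{key},
\begin{align}\label{chain}
\lambda_{k+1}\le\Q(u)+C_a(u)
&\le\Q(u)+\int_M\Big(\frac4{d-2}|\nabla u|^2+K|u|^2\Big)\nonumber\\
&\le(1+\tau)\,\Q(u)\le(1+\tau)\,\lambda_k .
\end{align}
\end{pf}

A gap bound for arbitrary potentials follows by shifting the spectrum.

\begin{cor}
Let $\inf\rho>0$, let $V$ be any bounded real potential, with no positivity assumed of
$\Q$, and put $\delta:=\mathop{\rm ess\,sup}\big(\frac{d-2}4K-V\big)/\rho$. Then for
every $k$,
$$\lambda_{k+1}-\lambda_k\le\frac4{d-2}\,(\lambda_k+\delta).$$
\end{cor}

\begin{pf}
Replacing $V$ by $V+\delta\rho\ge\frac{d-2}4K$ adds $\delta$ to each eigenvalue. Apply
Theorem~\ref{main} with $g=(d-2)/4$.
\end{pf}

\section{Optimality and the cases of equality}

The constant $1+1/g$ in \eqref{maineq} is attained, for any given $k$, by the disjoint
union of $k$ unit spheres with $\rho=1$ and $V=gK=g|A|^2=gd$. Indeed,
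$\lambda_k=gd$ and $\lambda_{k+1}=gd+d$ in that case. The other constant is approached
on every manifold, by concentrating the mass near $k$ points.

\begin{prop}\label{lower}
For every $M$, every $V\ge0$ with $\Q$ positive definite, and every $k$,
$$\sup_\rho\frac{\lambda_{k+1}}{\lambda_k}\ge\frac{d+2}{d-2}.$$
\end{prop}

\begin{pf}
Let ${\cal D}=\{f\in L^{2d/(d-2)}(\bbr^d):\nabla f\in L^2\}$, in which
$C_c^\infty(\bbr^d)$ is dense for the Dirichlet norm. For $0<L\le\infty$ let
$\varrho_L(y)=(1+|y|^2)^{-2}$ when $|y|<L$, and $\varrho_L(y)=0$ otherwise. Denote by
$\mu_j(L)$ the eigenvalues of the direct sum of $k$ copies of the problem
$-\Delta f=\mu\varrho_Lf$ on ${\cal D}$.

By stereographic projection, a single copy with $L=\infty$ has the eigenvalues
$(2l+d)(2l+d-2)$, $l=0,1,\dots$, the lowest being simple. As $L\to\infty$,
$\varrho_L\to\varrho_\infty$ in $L^{d/2}$. By Sobolev's inequality, the compact
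operators on ${\cal D}$ defined by $\int\varrho_Lf^2$ then converge in norm. Hence
\begin{equation}\label{mu}
\mu_k(L)\to d(d-2),\qquad\mu_{k+1}(L)\to d(d+2).
\end{equation}

Fix $L<\infty$, and choose disjoint normal coordinate charts about $k$ interior points
of $M$. For small $\varepsilon$, let
$\rho_\varepsilon(x)=\varepsilon^{-2}\varrho_L(x/\varepsilon)$ in each chart, and
$\rho_\varepsilon=0$ elsewhere. In view of \eqref{mu}, it suffices to prove that
$\lambda_j(\rho_\varepsilon)\to\mu_j(L)$ for each $j$.

To a function $f$ on $M$ associate its $k$ rescalings
$\varepsilon^{(d-2)/2}f(\varepsilon y)$, one for each chart. The rescaled metrics
converge to the Euclidean metric uniformly on compact sets. When a fixed
$j$-dimensional subspace of $C_c^\infty(\bbr^d)^k$ is transplanted to $M$, its
Dirichlet and mass forms converge to the Euclidean ones, and the contribution of $V$
is $O(\varepsilon^2)$. The min--max principle gives
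$\limsup\lambda_j(\rho_\varepsilon)\le\mu_j(L)$.

Conversely, pass to a sequence along which $\lambda_j(\rho_\varepsilon)$ tends to its
lower limit $\ell$. The first $j$ normalized eigenfunctions are bounded in $H^1(M)$,
and hence in $L^{2d/(d-2)}(M)$. Along a subsequence, their rescalings converge weakly
in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to $j$ elements of ${\cal D}^k$.
These are orthonormal for the weight $\varrho_L$, because it has compact support. By
lower semicontinuity and $V\ge0$, each normalized linear combination of them has
Dirichlet integral at most $\ell$. Thus $\mu_j(L)\le\ell$.
\end{pf}

It follows that \eqref{maineq} is optimal for all $d$, $g$ and $k$, and that the bound
on $\lambda_2/\lambda_1$ in Theorem~\ref{mean} is optimal too. Above the threshold
$g=(d-2)/4$, the largest ratio no longer depends on the manifold.

\begin{cor}\label{exact}
In each of the following cases,
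$$\sup_\rho\frac{\lambda_{k+1}}{\lambda_k}=\frac{d+2}{d-2}\qquad\mbox{for every }k .$$
\begin{itemize}
\item[\rm a)] $M$ is any immersed submanifold and $V\ge\frac{d-2}4K$.
\item[\rm b)] $M$ is a hypersurface of nonnegative scalar curvature, $3\le d\le6$, and
$H=-\Delta+h^2/4$.
\item[\rm c)] $M$ is any compact Riemannian manifold and $V\ge C$, for a constant $C>0$
depending only on $M$.
\end{itemize}
\end{cor}

\begin{pf}
Case a) combines Theorem~\ref{main} and Proposition~\ref{lower}. In case b) the Gauss
equation gives $|\Ao|^2\le\frac{d-1}dh^2$, so $K\le\frac3{2d}h^2$, and
$\frac{d-2}4\cdot\frac3{2d}\le\frac14$ when $d\le6$. For c), embed $M$ isometrically in
a Euclidean space by Nash's theorem \cite{Nas56}, and take $C>\frac{d-2}4\max K$.
\end{pf}

Finally, on a connected manifold equality singles out the first gap of the sphere.

\begin{thm}
Let $M$ be connected and $V\ge gK$. Equality holds in \eqref{maineq} if and only if
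$k=1$, $M$ is a round sphere, $V=gK$ a.e., and one of the following holds:
\begin{itemize}
\item[\rm a)] $g<(d-2)/4$ and $\rho$ is constant a.e.;
\item[\rm b)] $g=(d-2)/4$ and $\rho$ is a.e.\ a constant multiple of the factor
$e^{2\phi}$ by which some conformal diffeomorphism of $M$ onto $S^d$ multiplies the metric.
\end{itemize}
\end{thm}

\begin{pf}
If equality holds, every step of \eqref{chain} is an equality. By
Proposition~\ref{key}, $w$ is a nonzero constant vector, ${\bf m}=0$, and $\Ao=0$.
Since $w\in H_0^1$, the boundary is empty. A closed, connected, totally umbilic
immersed submanifold covers a round $d$-sphere, which is simply connected. Thus $M$ is
a round sphere. Because ${\bf m}=0$, the map $\Phi_a$ carries it conformally onto a
great $d$-sphere.

Now $u=\psi w$ with $\psi=e^{(d-2)\phi/2}>0$. The last equality in \eqref{chain} says
that $\Q(u)=\lambda_k$, and $u$ lies in the span of the first $k$ eigenfunctions.
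Therefore $H\psi=\lambda_k\rho\psi$. The ground-state identity
$$\Q(\psi f)-\lambda_k\int_M\rho\,\psi^2f^2=\int_M\psi^2|\nabla f|^2$$
shows that $\lambda_k$ is the lowest eigenvalue and is simple. Hence $k=1$.

Equality in the remaining step of \eqref{chain} means that
$$\Big(\tau-\frac4{d-2}\Big)\int_M|\nabla u|^2+\int_M(\tau V-K)|u|^2=0 .$$
Here $\tau V\ge\tau gK\ge K>0$, so $\tau g=1$ and $V=gK$ a.e. In particular
$g\le(d-2)/4$. If this inequality is strict, then $\nabla u=0$, so $\psi$ is constant,
and so is $\rho=V/\lambda_1$. If $g=(d-2)/4$, then $H$ is the conformal Laplacian of
$M$. Its conformal covariance gives $H\psi=\frac{d(d-2)}4e^{2\phi}\psi$, so $\rho$ is a
multiple of $e^{2\phi}$.

Conversely, in case a) the ratio $\lambda_2/\lambda_1$ is $1+1/g$, as computed at the
beginning of this section. Case b) reduces to a constant density by conformal
covariance, and the ratio is again $1+1/g=(d+2)/(d-2)$.
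\end{pf}

\begin{thebibliography}{99}
\bibitem{AsBe92} M.~S. Ashbaugh and R.~D. Benguria, A sharp bound for the ratio of the
first two eigenvalues of Dirichlet Laplacians and extensions, {\it Ann. of Math.}
{\bf 135} (1992), 601--628.
\bibitem{ABS64} M.~F. Atiyah, R.~Bott and A.~Shapiro, Clifford modules, {\it Topology}
{\bf 3} (1964), suppl.~1, 3--38.
\bibitem{Bar98} C.~B\"ar, Extrinsic bounds for eigenvalues of the Dirac operator,
{\it Ann. Global Anal. Geom.} {\bf 16} (1998), 573--596.
\bibitem{Che74} B.-Y. Chen, Some conformal invariants of submanifolds and their
applications, {\it Boll. Un. Mat. Ital.} (4) {\bf 10} (1974), 380--385.
\bibitem{EHI09} A.~El Soufi, E.~M. Harrell II and S.~Ilias, Universal inequalities for
the eigenvalues of Laplace and Schr\"odinger operators on submanifolds,
{\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 2337--2350.
\bibitem{ElIl00} A.~El Soufi and S.~Ilias, Second eigenvalue of Schr\"odinger operators
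and mean curvature, {\it Comm. Math. Phys.} {\bf 208} (2000), 761--770.
\bibitem{FrLi12} R.~L. Frank and E.~H. Lieb, A new, rearrangement-free proof of the sharp
Hardy--Littlewood--Sobolev inequality, {\it Oper. Theory Adv. Appl.} {\bf 219} (2012), 55--67.
\bibitem{Har07} E.~M. Harrell II, Commutators, eigenvalue gaps, and mean curvature in
the theory of Schr\"odinger operators, {\it Comm. Partial Differential Equations}
{\bf 32} (2007), 401--413; arXiv:math/0312372.
\bibitem{HaSt97} E.~M. Harrell II and J.~Stubbe, On trace identities and universal
eigenvalue estimates for some partial differential operators,
{\it Trans. Amer. Math. Soc.} {\bf 349} (1997), 1797--1809.
\bibitem{Her70} J.~Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes
sph\'eriques homog\`enes, {\it C. R. Acad. Sci. Paris} {\bf 270} (1970), A1645--A1648.
\bibitem{HSZZ26} L.-H. Huang, Z.~Song, Y.~Zhou and W.~Zou, On the planar
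Payne--P\'olya--Weinberger conjecture for ratios of consecutive Dirichlet eigenvalues,
arXiv:2611.40467.
\bibitem{LePa87} J.~M. Lee and T.~H. Parker, The Yamabe problem,
{\it Bull. Amer. Math. Soc.} {\bf 17} (1987), 37--91.
\bibitem{LiYa82} P.~Li and S.-T. Yau, A new conformal invariant and its applications to
the Willmore conjecture and the first eigenvalue of compact surfaces,
{\it Invent. Math.} {\bf 69} (1982), 269--291.
\bibitem{Lor15} T.~A. Loring, K-theory and pseudospectra for topological insulators,
{\it Ann. Physics} {\bf 356} (2015), 383--416.
\bibitem{Nas56} J.~Nash, The imbedding problem for Riemannian manifolds,
{\it Ann. of Math.} {\bf 63} (1956), 20--63.
\bibitem{PPW56} L.~E. Payne, G.~P\'olya and H.~F. Weinberger, On the ratio of
consecutive eigenvalues, {\it J. Math. and Phys.} {\bf 35} (1956), 289--298.
\bibitem{SoZh26} Z.~Song and R.~Zhang, A sharp isoperimetric bound for the ratio of the
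fifth and fourth eigenvalues of Dirichlet Laplacian, arXiv:2610.31088.
\bibitem{VaWi84} C.~Vafa and E.~Witten, Eigenvalue inequalities for fermions in gauge
theories, {\it Comm. Math. Phys.} {\bf 95} (1984), 257--276.
\end{thebibliography}
\end{document}
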